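\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\N}{{\mathds N}}
\newcommand{\R}{{\mathds R}}
\newcommand{\Z}{{\mathds Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\ind}{{\mathds 1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Empirical Process of Random Walk in Random Scenery]{Necessary and Sufficient Conditions for the Convergence of the Sequential Empirical Process of a Random Walk in Random Scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all random walks on $\Z^d$ and all classes of square integrable functions for which the sequential empirical process of a random walk in random scenery has a nonzero weak limit under some norming. The class has to be a Donsker class. The walk must either have a slowly varying truncated Green function, or be one-dimensional and attracted without centering to a stable law of index $\alpha\in(1,2]$. The limit is a Kiefer-M\"uller process in the first case and the process found by Wendler in the second. The condition on the walk is necessary even for a single function, which gives a converse of the Kesten-Spitzer theorem for sceneries with finite variance.
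\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_n)_{n\in\N}$ be a stationary sequence with marginal law $\mu$, let $\F$ be a class of square integrable functions, and write $\mu f=\int f\,d\mu$. The sequential empirical process is
\begin{equation}\label{defW}
W_n(s,f)=\sum_{i=1}^{[ns]}\big(f(Y_i)-\mu f\big),\qquad s\in[0,1],\ f\in\F .
\end{equation}
The indicators of half lines give the empirical distribution function. For independent observations, this case goes back to Donsker \cite{dons} and M\"uller \cite{mull}. More generally, under independence $n^{-1/2}W_n$ converges to a Kiefer-M\"uller process exactly if $\F$ is a Donsker class, see van der Vaart and Wellner \cite[Section 2.12]{vw}.

We are concerned with $Y_n=\xi_{S_n}$, where $(S_n)$ is a random walk and $(\xi_x)$ is an independent iid scenery. Kesten and Spitzer \cite{kest} and Borodin \cite{boro} found self-similar limits for the partial sums of this sequence in dimension one, and Bolthausen \cite{bolt} obtained a Brownian limit for centered planar walks with finite variance. A general framework for such results was given by Dombry and Guillotin-Plantard \cite{domb}.

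The study of the empirical process was started by Wendler \cite{wend}. For indicators of half lines and a walk on $\Z$ in the normal domain of attraction of an $\alpha$-stable law, $1<\alpha\leq2$, he proved that $n^{-1+\frac1{2\alpha}}W_n$ converges to a mixture of Gaussian processes. For the same class of functions, Guillotin-Plantard, P\`ene and Wendler \cite{gpw} obtained a Kiefer-M\"uller limit for transient walks, for walks in the normal domain of attraction of the symmetric Cauchy law, and for centered planar walks with finite variance. Cohen and Conze \cite{cohe} proved a self-normalized limit theorem for the non-sequential empirical distribution function, sampled along any sequence of sites whose largest occupation time is negligible.

All these theorems give sufficient conditions. In this paper, we find conditions on the walk and on the class $\F$ which are both necessary and sufficient. In particular, no assumption on the walk is needed in dimension two, no entropy condition is needed for $\F$, and the two limits of \cite{wend} and \cite{gpw} are the only ones that any norming can produce.

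\section{Main Results}

Let $S_n=\sum_{i=1}^nX_i$ with iid increments in $\Z^d$ that are not almost surely zero. Since the sites can be relabeled, we assume without loss of generality that the support of $X_1$ generates the group $\Z^d$. The scenery $(\xi_x)_{x\in\Z^d}$ is iid with law $\mu$ on some measurable space and is independent of the walk. We put $Y_n=\xi_{S_n}$ and define $W_n$ by \eqref{defW}.

The class $\F$ consists of square integrable functions, at least one of which has positive variance. We make the usual conventions which render the paths bounded and the suprema measurable: $\sup_{f}|f(y)-\mu f|<\infty$ for all $y$, and every $f\in\F$ is the limit, pointwise and in $L^2(\mu)$, of a sequence from one countable subclass. Weak convergence and asymptotic tightness in $\ell^\infty$ are understood as in \cite{vw}. The class is called Donsker if the empirical process of an iid sample from $\mu$ converges in $\ell^\infty(\F)$ to a tight limit.

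We need the occupation times, the number of self-intersections and the truncated Green function:
\begin{equation*}
N_n(x)=\sum_{i=1}^n\ind_{\{S_i=x\}},\qquad V_n=\sum_xN_n^2(x),\qquad g_n=\sum_{k=0}^{n-1}P(S_k=0).
\end{equation*}
Set $\sigma_n^2=EV_n=\sum_{j=1}^n(2g_j-1)$, so that $\var W_n(1,f)=\sigma_n^2\var_\mu f$. The two conditions on the walk are the following.
\begin{itemize}
\item[(A)] The sequence $(g_n)$ is slowly varying, that is $g_{2n}/g_n\to1$.
\item[(B)] We have $d=1$, and for some $a_n>0$ the law of $S_n/a_n$ converges to a nondegenerate strictly stable law of index $\alpha\in(1,2]$.
\end{itemize}
Let $K$ be the two-sided Kiefer-M\"uller process, the centered Gaussian process on $\R\times\F$ with covariance $\ind_{\{xx'>0\}}\min\{|x|,|x'|\}\cov_\mu(f,f')$. Under (B), let $L_s(x)$ be the local time of the limiting L\'evy process $S^\star$ of $S_{[ns]}/a_n$. Taking $K$ independent of $S^\star$, we define as in \cite{wend}
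\begin{equation*}
W(s,f)=\int_\R L_s(x)\,dK(x,f).
\end{equation*}

\begin{theo}\label{theo1}
There are constants $b_n>0$ such that $b_n^{-1}W_n$ converges weakly in $\ell^\infty([0,1]\times\F)$ to a tight limit other than zero if and only if $\F$ is a Donsker class and the walk satisfies {\rm(A)} or {\rm(B)}. In this case, $b_n/\sigma_n$ has a finite positive limit, and
\begin{equation*}
\sigma_n^{-1}W_n\Rightarrow K\quad\text{under {\rm(A)}},\qquad\qquad \frac{\sqrt{a_n}}{n}\,W_n\Rightarrow W\quad\text{under {\rm(B)}}.
\end{equation*}
Moreover, {\rm(A)} or {\rm(B)} holds as soon as, for a single function $f$ and some $b_n>0$, the finite dimensional distributions of $(b_n^{-1}W_n(s,f))_{s\in[0,1]}$ converge to those of a process other than zero.
\end{theo}

The theorem of \cite{wend} is the sufficiency of (B) for $a_n=n^{1/\alpha}$ and indicators of half lines, as uniform convergence implies convergence in $D([0,1]^2)$. Condition (A) holds for all transient walks, for all walks with $d\geq2$ (Lemma \ref{lem6}) and, by the local limit theorem, whenever $S_n/a_n$ converges to a Cauchy law. So it covers all cases of \cite{gpw}.

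For tightness, the walk plays no role at all.

\begin{theo}\label{theo2}
For every walk, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\F$ is a Donsker class;
\item[(ii)] $\sigma_n^{-1}W_n$ is asymptotically tight in $\ell^\infty([0,1]\times\F)$;
\item[(iii)] $\sigma_n^{-1}W_n(1,\cdot)$ is asymptotically tight in $\ell^\infty(\F)$.
\end{itemize}
They imply that $V_n^{-1/2}W_n(1,\cdot)\Rightarrow K(1,\cdot)$ in $\ell^\infty(\F)$.
\end{theo}

The necessity part of Theorem \ref{theo1} rests on a property of the limit process: it remembers the walk. Consider a real L\'evy process $S^\star$ with $Ee^{i\theta S^\star_s}=e^{-s\Psi(\theta)}$ such that, for some $\alpha\in(1,2]$ and $c,C>0$,
\begin{equation}\label{twosided}
c|\theta|^\alpha\leq|\Psi(\theta)|\leq C|\theta|^\alpha\qquad\text{for all }\theta\in\R.
\end{equation}
Then $(1+\Psi)^{-1}$ is integrable and $\int(1-\cos\theta x)\re(1+\Psi(\theta))^{-1}d\theta=O(|x|^{\alpha-1})$. These two properties imply that $S^\star$ has a jointly continuous local time $L$, see Getoor and Kesten \cite{geto} or Bertoin \cite[Chapter V]{bert}. With an independent two-sided Brownian motion $B$, put
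\begin{equation*}
\Delta_s=\int_\R L_s(x)\,dB(x),\qquad s\geq0.
\end{equation*}

\begin{prop}\label{prop1}
Under \eqref{twosided}, the path of $\Delta$ almost surely determines the path of $S^\star$ up to its sign. If two exponents $\Psi,\Psi'$ satisfying \eqref{twosided} lead to the same law of $\Delta$, then $\Psi'=\Psi$ or $\Psi'=\overline\Psi$.
\end{prop}

This is in the spirit of Burdzy's reconstruction theorem for iterated Brownian motion \cite{burd} and of scenery reconstruction, see Matzinger \cite{matz}.

For symmetric walks, Kesten's Tauberian theorem \cite{kest2} derives (B) from regular variation of $g_n$ with a positive index. One might therefore hope that Theorem \ref{theo1} can be phrased in terms of the variance $\sigma_n^2$ alone. This is not so, because Kesten's theorem fails without symmetry.

\begin{prop}\label{prop2}
For every $\alpha\in(1,2)$, there is a centered walk on $\Z$ with $g_n\sim cn^{1-\frac1\alpha}$, $c>0$, which satisfies neither {\rm(A)} nor {\rm(B)}.
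\end{prop}

\section{Lemmas on occupation times}

Throughout, $c$ and $C$ stand for positive constants that may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$. We use the standard theorems on regular variation from \cite{bgt}. Let $R_n(k)$ be the number of sites with $N_n(x)\geq k$, and let $r_n=ER_n(1)$ be the expected range. We extend \eqref{defW} to all $s\geq0$ and $f\in L^2(\mu)$, and write
\begin{equation*}
V_n(s,t)=\sum_xN_{[ns]}(x)N_{[nt]}(x),\qquad V(s,t)=\int L_s(x)L_t(x)\,dx .
\end{equation*}

\begin{lem}\label{lem1}
For every walk,
\begin{itemize}
\item[(a)] $\frac12ng_n\leq\sigma_n^2\leq2ng_n$, \ $n\leq r_ng_n\leq2n$ \ and \ $r_n\to\infty$;
\item[(b)] $EV_n^2\leq12\sigma_n^4$ \ and \ $E[\sigma_n^2/V_n]\leq4$;
\item[(c)] $\sum_{k\geq1}(ER_n(k))^{1/2}\leq C\sigma_n$ \ and \ $E\max_xN_n(x)=o(\sigma_n)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By the strong Markov property, the expected number of visits to a given site at $n$ consecutive times is at most $g_n$, whatever the starting point. Hence $g$ is subadditive, and
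\begin{equation*}
2ng_n\geq\sigma_n^2\geq\sum_{j=1}^ng_j=\frac12\sum_{j=0}^n(g_j+g_{n-j})\geq\frac12ng_n .
\end{equation*}
Write the time of the $k$-th return to $0$ as $\tau_k=T_1+\dots+T_k$, with iid $T_i\in\N\cup\{\infty\}$. Note that $R_n(k)$ counts the times $i\leq n$ such that the walk returns to $S_i$ exactly $k-1$ times during $(i,n]$. Thus
\begin{equation}\label{Rk}
ER_n(k)=\sum_{m=0}^{n-1}P(\tau_{k-1}\leq m<\tau_k)\leq P(\tau_{k-1}<n)\,E\min\{T_1,n\},
\end{equation}
with equality for $k=1$. The stopping time $\nu=\min\{k:\tau_k\geq n\}$ has mean $g_n$, and $n\leq\sum_{k\leq\nu}\min\{T_k,n\}\leq2n$. Wald's identity gives $n\leq r_ng_n\leq2n$, which is Erickson's inequality \cite{eric}. The range is almost surely infinite, because the walk makes arbitrarily long runs of one nonzero step. So $r_n\to\infty$.

(b) We use the argument of the classical energy inequality. The increments $D_j=V_j-V_{j-1}$ lie in $[0,2n]$ for $j\leq n$, and
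\begin{equation*}
E[V_n-V_j\,|\,X_1,\dots,X_j]\leq2jg_n+\sigma_{n-j}^2\leq2ng_n .
\end{equation*}
From $V_n^2=\sum_jD_j(D_j+2(V_n-V_j))$ we get $EV_n^2\leq6ng_n\sigma_n^2\leq12\sigma_n^4$. The second claim follows from (a) and the Cauchy-Schwarz inequality $n^2\leq V_nR_n(1)$.

(c) For $k_0=\lceil2g_n\rceil$, we have $P(\tau_{k_0}<n)=P(\nu>k_0)\leq\frac12$. Since $P(\tau_k<n)$ is submultiplicative in $k$, \eqref{Rk} yields $ER_n(k)\leq r_n2^{-[(k-1)/k_0]}$. By (a), $\sigma_n\asymp g_nr_n^{1/2}$, and the first claim follows. Furthermore,
\begin{equation*}
E\max_xN_n^3(x)\leq\sum_k3k^2ER_n(k)\leq Cg_n^3r_n\leq C\sigma_n^3r_n^{-1/2}.\qedhere
\end{equation*}
\end{proof}

Let $\zeta_x(f)=f(\xi_x)-\mu f$, let $\Sigma_j$ denote a sum of $j$ independent copies of $\zeta_0$, and let $\|\cdot\|_\G$ be the supremum norm over a class $\G$. The next lemma replaces all chaining arguments. It slices the occupation times into layers, as in the proof of the multiplier inequality \cite[Section 2.9]{vw}. The additional observation is that each layer is a partial sum process in time.

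\begin{lem}\label{lem2}
Let $\G$ be a class with measurable suprema and $M(j):=E\|\Sigma_j\|_\G<\infty$ for all $j$. Then, with an absolute constant $C$,
\begin{equation*}
\limsup_{n\to\infty}\,\sigma_n^{-1}E\sup_{s\leq1}\|W_n(s,\cdot)\|_\G\leq C\limsup_{j\to\infty}j^{-1/2}M(j).
\end{equation*}
\end{lem}

\begin{proof}
For $m\leq n$, we have
\begin{equation*}
\sum_xN_m(x)\zeta_x=\sum_{k\geq1}\ \sum_{x:N_m(x)\geq k}\zeta_x .
\end{equation*}
Fix $k$, condition on the walk, and order the sites by the time of their $k$-th visit. As $m$ increases to $n$, the inner sum runs through the partial sums of $R_n(k)$ independent copies of $\zeta_0$. Symmetrization and L\'evy's inequality give $E\max_{i\leq j}\|\Sigma_i\|_\G\leq4M(j)$. If $\eta>\limsup j^{-1/2}M(j)$, then $M(j)\leq\eta\sqrt j+C_\eta\ind_{\{j\geq1\}}$, and so
\begin{equation*}
E\sup_{s\leq1}\|W_n(s,\cdot)\|_\G\leq4\sum_kEM(R_n(k))\leq4\eta\sum_k(ER_n(k))^{1/2}+4C_\eta E\max_xN_n(x).
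\end{equation*}
Now apply Lemma \ref{lem1}(c).
\end{proof}

\begin{lem}\label{lem3}
For $s_1,\dots,s_k\geq0$ and $f_1,\dots,f_k\in L^2(\mu)$,
\begin{equation*}
E\exp\Big(\frac i{\sigma_n}\sum_jW_n(s_j,f_j)\Big)-E\exp\Big(-\frac12\sum_{j,l}\frac{V_n(s_j,s_l)}{\sigma_n^2}\cov_\mu(f_j,f_l)\Big)\to0 .
\end{equation*}
The same holds with $\sigma_n$ replaced by $V_n^{1/2}$.
\end{lem}

\begin{proof}
Choose an integer $T\geq\max s_j$. By subadditivity of $g$, $\sigma_{Tn}\leq2T\sigma_n$. Given the walk, $\sum_jW_n(s_j,f_j)$ is a sum over $x$ of independent centered variables, bounded in modulus by $N_{Tn}(x)\sum_j|\zeta_x(f_j)|$. By Lemma \ref{lem1}, $V_{Tn}/\sigma_n^2$ and $\sigma_n^2/V_n$ are bounded in probability, and $\max_xN_{Tn}(x)/\sigma_n\to0$ in probability. So the conditional Lindeberg condition holds in probability for both normings, and the claim follows by bounded convergence.
\end{proof}

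It remains to understand $V_n(s,t)$. For genuinely two-dimensional recurrent walks, the following law of large numbers can also be deduced from the variance bound of Deligiannidis and Utev \cite{deli}.

\begin{lem}\label{lem4}
Under {\rm(A)}, $\sigma_n^{-2}V_n(s,t)\to\min\{s,t\}$ in $L^1$.
\end{lem}

\begin{proof}
The sequence $\sigma_n^2\sim n(2g_n-1)$ is regularly varying with index $1$. Fix $k$, let $m=[n/k]$, and let $U$ count the self-intersections within each of the first $k$ time blocks of length $m$. Then $U\leq V_n$, and $U$ is a sum of $k$ independent copies of $V_m$. Therefore
\begin{equation*}
E|V_n-U|=\sigma_n^2-k\sigma_m^2=o(\sigma_n^2),\qquad\var U\leq12k\sigma_m^4\sim12\sigma_n^4/k .
\end{equation*}
As $k$ is arbitrary, $V_n/\sigma_n^2\to1$ in $L^1$. For $s\leq t$, the variable $V_{[ns]}+V_{[nt]}-2V_n(s,t)$ has the law of $V_{[nt]-[ns]}$, and the lemma follows.
\end{proof}

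Let $\psi(\theta)=1-Ee^{i\theta\cdot X_1}$. On $[-\pi,\pi]^d$, its real part vanishes only at $0$. As the support of $X_1$ contains $d$ linearly independent vectors, we even have $\re\psi(\theta)\geq c|\theta|^2$ there. The Cauchy-Schwarz inequality for $E[(1-e^{i\theta\cdot X_1})(1-e^{i\theta'\cdot X_1})]$ gives
\begin{equation}\label{subadd}
|\psi(\theta+\theta')-\psi(\theta)-\psi(\theta')|\leq2|\psi(\theta)\psi(\theta')|^{1/2}.
\end{equation}
In particular, $|\psi|^{1/2}$ is subadditive.

\begin{lem}\label{lem5}
Let $d=1$ and $a_n\to\infty$. Suppose that there is a function $\Lambda$, regularly varying at $0$ with index $\alpha\in(1,2]$, such that
\begin{equation}\label{RV}
|\psi(\theta)|\asymp\Lambda(|\theta|)\ \text{ as }\theta\to0,\qquad\Lambda(1/a_n)\asymp1/n .
\end{equation}
Then the functions $\Psi_n(\theta)=n\psi(\theta/a_n)$ are relatively compact for locally uniform convergence. Every limit point $\Psi$ is a L\'evy exponent satisfying \eqref{twosided}. Along a subsequence with $\Psi_n\to\Psi$, the finite dimensional distributions and the means of $a_nn^{-2}V_n(s,t)$ converge to those of $V(s,t)$.
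\end{lem}

\begin{proof}
Fix $\gamma\in(1,\alpha)$. Potter's bounds, together with the fact that $|\psi|$ is bounded below on $[\delta,\pi]$ for $\delta>0$, show that for large $n$
\begin{equation}\label{potter}
|\Psi_n(\theta)|\leq C|\theta|^\gamma\quad(|\theta|\leq1),\qquad|\Psi_n(\theta)|\geq c|\theta|^\gamma\quad(1\leq|\theta|\leq\pi a_n).
\end{equation}
By \eqref{subadd}, the $\Psi_n$ are locally bounded and locally equicontinuous, hence relatively compact. Any limit point $\Psi$ satisfies \eqref{twosided} by \eqref{RV}. Along the corresponding subsequence, $Ee^{i\theta S_{[ns]}/a_n}\to e^{-s\Psi(\theta)}$. By Skorokhod's theorem \cite[Theorem 16.14]{kall}, $S_{[n\cdot]}/a_n$ converges in $D[0,\infty)$ to a L\'evy process $S^\star$ with exponent $\Psi$.

Put $\hat L_{n,s}(\theta)=\frac1n\sum_{j=1}^{[ns]}e^{i\theta S_j/a_n}$ and $\hat L_s(\theta)=\int_0^se^{i\theta S^\star_r}dr$. By Parseval's identity,
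\begin{equation*}
\frac{a_n}{n^2}V_n(s,t)=\frac1{2\pi}\int_{-\pi a_n}^{\pi a_n}\hat L_{n,s}\overline{\hat L_{n,t}}\,d\theta,\qquad V(s,t)=\frac1{2\pi}\int_\R\hat L_s\overline{\hat L_t}\,d\theta .
\end{equation*}
Expanding the square and summing a geometric series, respectively integrating an exponential, we obtain
\begin{equation}\label{L2}
E|\hat L_{n,s}(\theta)|^2\leq\frac{4s}{|\Psi_n(\theta)|},\qquad E|\hat L_s(\theta)|^2\leq\frac{4s}{|\Psi(\theta)|}.
\end{equation}
By \eqref{potter}, the integrals over $|\theta|>M\geq1$ have $L^1$-norm $O(M^{1-\gamma})$, uniformly in $n$. Up to an error $O(1/n)$, the integrals over $|\theta|\leq M$ are bounded continuous functionals of the path. Let first $n\to\infty$ and then $M\to\infty$.
\end{proof}

The last lemma shows that the Green function determines the order of magnitude of $\psi$, without any symmetry assumption.

\begin{lem}\label{lem6}
If $d\geq2$, then {\rm(A)} holds. If $d=1$ and $g_n$ is regularly varying with index $\beta>0$, then $\beta\leq\frac12$, and \eqref{RV} holds with $\alpha=1/(1-\beta)$ and $a_n=n^2/\sigma_n^2$.
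\end{lem}

\begin{proof}
For $\lambda>0$, consider the decreasing function
\begin{equation}\label{defu}
u(\lambda)=\sum_{k\geq0}\frac{P(S_k=0)}{(1+\lambda)^{k+1}}=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\theta}{\lambda+\psi(\theta)} .
\end{equation}
By Karamata's theorem, $g_n$ is regularly varying with index $\beta$ if and only if $u(1/n)$ is, and then $u(1/n)/g_n$ has a finite positive limit. Since $\re\psi\geq0$,
\begin{equation}\label{diffu}
u(\lambda)-u(2\lambda)\leq\frac\lambda{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\theta}{\max\{\lambda,|\psi(\theta)|\}^2}.
\end{equation}
Recall that $|\psi(\theta)|\geq c|\theta|^2$. For $d\geq2$, the right side of \eqref{diffu} is therefore bounded. So $u(2\lambda)/u(\lambda)\to1$ as $\lambda\to0$, whether $u$ is bounded or not, and (A) holds. For $d=1$, we get $u(\lambda)\leq C\lambda^{-1/2}$ and thus $\beta\leq\frac12$.

Now let $d=1$ and $\beta>0$. The function $h(\lambda)=\lambda u(\lambda)$ is regularly varying at $0$ with index $1-\beta$. Let $A_\lambda=\{\theta\in[-\pi,\pi]:|\psi(\theta)|\leq\lambda\}$, and let $|A_\lambda|$ be its Lebesgue measure.

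\emph{The size of $A_\lambda$.} The integrand in \eqref{defu} has a nonnegative real part, which is at least $1/(4\lambda)$ on $A_\lambda$. Hence $|A_\lambda|\leq8\pi h(\lambda)$. Conversely, \eqref{diffu} gives for $M\geq1$
\begin{equation*}
u(\lambda)-u(2\lambda)\leq\frac\lambda{2\pi}\Big(\frac{|A_{M\lambda}|}{\lambda^2}+\int_{M\lambda}^\infty\frac{2|A_t|}{t^3}\,dt\Big)\leq\frac{|A_{M\lambda}|}{2\pi\lambda}+\frac{8u(\lambda)}M .
\end{equation*}
The left side is asymptotic to $(1-2^{-\beta})u(\lambda)$. Choosing $M$ large, we conclude that $|A_\lambda|\asymp h(\lambda)$ as $\lambda\to0$. Consequently $\limsup_{\lambda\to0}|A_{k^2\lambda}|/|A_\lambda|\leq Ck^{2-2\beta}$, with $C$ independent of $k$. We can thus fix an integer $k$ such that
\begin{equation}\label{growth}
|A_{k^2\lambda}|<\tfrac12k(k+1)|A_\lambda|\qquad\text{for all small }\lambda .
\end{equation}

\emph{The shape of $A_\lambda$.} The set $A=A_\lambda$ is compact and symmetric, and $D=\max A$ tends to $0$ with $\lambda$. Take $\lambda$ so small that $(2k+1)D\leq\pi$. By \eqref{subadd}, the $j$-fold sumset $jA$ lies in $A_{j^2\lambda}$ for $j\leq2k+1$.

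We reduce modulo the diameter, following an idea of Ruzsa \cite{ruzs} and Lev \cite{lev}. Nonempty compact subsets of a circle of length $\ell$ satisfy $|A'+A''|\geq\min\{\ell,|A'|+|A''|\}$ by the Raikov-Macbeath inequality \cite{macb}. So the image of $jA$ in $\R/2D\Z$ has measure at least $\min\{2D,j|A|\}$. As $jA$ contains both translates $(j-1)A\pm D$, every residue class that meets $jA$ contains at least one more point of $jA$ than of $(j-1)A-D$. Integrating over the classes gives
\begin{equation*}
|jA|\geq|(j-1)A|+\min\{2D,j|A|\}.
\end{equation*}
If $k|A|\leq2D$, summation over $j\leq k$ contradicts \eqref{growth}. Hence $|A|\leq2D<k|A|$, and so $D\asymp h(\lambda)$.

Furthermore, the image of $kA$ in $\R/2D\Z$ is compact and has full measure, so it is the whole circle. Every $\theta\in[-D,D]$ is therefore of the form $y+2lD$ with $y\in kA$ and $|2l|\leq k+1$. Since $0,\pm D\in A$, this shows that $[-D,D]\subset(2k+1)A\subset A_{(2k+1)^2\lambda}$. Altogether, for small $\lambda$,
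\begin{equation*}
[-ch(\lambda),ch(\lambda)]\subset A_\lambda\subset[-Ch(\lambda),Ch(\lambda)].
\end{equation*}
Taking $\lambda=|\psi(\theta)|$ and $\lambda=|\psi(\theta)|/2$, we find $h(|\psi(\theta)|)\asymp|\theta|$ as $\theta\to0$. Also $h(1/n)\asymp g_n/n\asymp1/a_n$ by Lemma \ref{lem1}(a). So \eqref{RV} holds with an asymptotic inverse $\Lambda$ of $h$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $\rho(f,f')^2=\var_\mu(f-f')$ and $\F_\delta=\{f-f':f,f'\in\F,\ \rho(f,f')<\delta\}$.

(i)$\Rightarrow$(ii). For a Donsker class, $(\F,\rho)$ is totally bounded, $E\|\zeta_0\|_\F<\infty$, and $\lim_{\delta\to0}\limsup_jj^{-1/2}E\|\Sigma_j\|_{\F_\delta}=0$, see \cite[Lemmas 2.3.9 and 2.3.11]{vw}. By Lemma \ref{lem2},
\begin{equation*}
\lim_{\delta\to0}\limsup_{n\to\infty}\sigma_n^{-1}E\sup_{s\leq1}\|W_n(s,\cdot)\|_{\F_\delta}=0 .
\end{equation*}
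The marginals have bounded variance. By \cite[Theorem 1.5.7]{vw} and a finite $\delta$-net in $\F$, it remains to prove asymptotic equicontinuity in $s$ for a fixed $f$.

If $f$ is bounded, we condition on the walk and use stationarity and Lemma \ref{lem1}. For $0\leq m<m'\leq n$, this gives
\begin{equation}\label{fourth}
E\Big(\sum_{i=m+1}^{m'}(f(Y_i)-\mu f)\Big)^4\leq CEV_{m'-m}^2\leq C\Big(\frac{m'-m}n\Big)^2\sigma_n^4 .
\end{equation}
So Kolmogorov's criterion applies to the linear interpolation of $\sigma_n^{-1}W_n(\cdot,f)$, whose jumps are $O(1/\sigma_n)$. A general $f$ is the sum of a bounded function and a function $f_2$ of arbitrarily small variance. The contribution of $f_2$ is uniformly small by Lemma \ref{lem2} with $\G=\{f_2\}$.

(ii)$\Rightarrow$(iii) is clear. As $\sigma_n^2/V_n$ is bounded in probability, (iii) implies that $V_n^{-1/2}W_n(1,\cdot)$ is asymptotically tight. Lemma \ref{lem3} identifies its limit as $K(1,\cdot)$.

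(iii)$\Rightarrow$(i). The Donsker property is inherited by the closure under simultaneous pointwise and $L^2$ limits \cite[Theorem 2.10.2]{vw}, so we may assume that $\F$ is countable. Fix $\epsilon>0$ and $0<\eta<1/32$. By \cite[Theorem 1.5.6]{vw}, there is a finite partition of $\F$ such that $P(\|W_n(1,\cdot)\|>\epsilon\sigma_n)\leq\eta$ for large $n$, where $\|z\|$ denotes the supremum of $|z(f)-z(f')|$ over $f,f'$ in the same cell.

The event $\{R_n(1)\leq4r_n,\ V_n\leq4\sigma_n^2\}$ has probability at least $\frac12$. So we can fix a path of the walk in this event for which
\begin{equation*}
P\Big(\Big\|\sum_xN_n(x)\zeta_x\Big\|>\epsilon\sigma_n\Big)\leq2\eta .
\end{equation*}
This path spends at most $n/2$ steps at sites with $N_n(x)<g_n/16$. By the Cauchy-Schwarz inequality, the number of the other sites is at least $(n/2)^2/V_n\geq r_n/64$.

Now subtract an independent copy of the scenery. By the contraction principle \cite[Theorem 4.4]{lt}, reducing the moduli of the coefficients in a sum of independent symmetric terms at most doubles the tail probabilities of its norm. With an independent copy $\Sigma_j'$ of $\Sigma_j$, we obtain
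\begin{equation*}
P\Big(\frac{g_n}{16}\|\Sigma_j-\Sigma_j'\|>2\epsilon\sigma_n\Big)\leq8\eta\qquad\text{for }j\leq r_n/64 .
\end{equation*}
For large $j$, take the first $n$ with $r_n\geq64j$. Then $r_n\leq65j$ and $\sigma_n/g_n\leq\sqrt{2r_n}$. Hence $P(\|\Sigma_j-\Sigma_j'\|>C_0\epsilon\sqrt j)\leq8\eta<\frac14$ with an absolute constant $C_0$.

By the central limit theorem, this forces $\sqrt2\rho(f,f')\leq C_0\epsilon$ for $f,f'$ in the same cell. Chebyshev's inequality then gives $P(|\Sigma_j'(f)-\Sigma_j'(f')|\leq C_0\epsilon\sqrt j)\geq\frac12$ for each such pair. Conditioning on $\Sigma_j$, we arrive at $P(\|\Sigma_j\|>2C_0\epsilon\sqrt j)\leq16\eta$. By \cite[Theorem 1.5.6]{vw} again, $j^{-1/2}\Sigma_j$ is asymptotically tight, and $\F$ is a Donsker class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
\emph{Sufficiency.} Tightness is provided by Theorem \ref{theo2}. Under (A), Lemmas \ref{lem3} and \ref{lem4} give the convergence of the finite dimensional distributions of $\sigma_n^{-1}W_n$ to those of $K$.

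Under (B), the sequence $a_n$ is regularly varying with index $1/\alpha$, and $\Psi_n$ converges locally uniformly to the exponent $\Psi$ of the stable law. Consequently,
\begin{equation}\label{ratio}
\psi(t\theta)/\psi(\theta)\to t^\alpha\qquad\text{as }\theta\downarrow0,\text{ for all }t>0,
\end{equation}
and \eqref{RV} holds with $\Lambda=|\psi|$. Lemma \ref{lem5} shows that $a_n\sigma_n^2/n^2\to EV(1,1)\in(0,\infty)$. Given $S^\star$, the process $W$ is centered Gaussian with covariance $V(s,t)\cov_\mu(f,f')$. So Lemmas \ref{lem3} and \ref{lem5} identify $W$ as the limit of $\sqrt{a_n}\,W_n/n$.

\emph{Necessity.} Suppose that the finite dimensional distributions of $b_n^{-1}W_n(\cdot,f)$ converge on $[0,1]$ to those of a nonzero process $Z$. We may assume that $\var_\mu f=1$. The argument has three parts.

First, we identify the norming. Fix $s\in(0,1]$. The variables $\sigma_n^{-2}W_n^2(s,f)$ are uniformly integrable, by \eqref{fourth} and $L^2$-approximation of $f$ by bounded functions. By Lemmas \ref{lem3} and \ref{lem1}(b), every limit law of $\sigma_n^{-1}W_n(s,f)$ is a mixture of centered normal laws with positive variances, and thus has no atom at $0$. If $b_n/\sigma_n\to0$ along a subsequence, $b_n^{-1}W_n(1,f)$ would not be tight. If $b_n/\sigma_n\to\infty$ along a subsequence, $Z$ would vanish. So $b_n\asymp\sigma_n$, and uniform integrability gives
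\begin{equation*}
\sigma_{[ns]}^2/b_n^2\to EZ(s)^2\in(0,\infty).
\end{equation*}
In particular, $b_n/\sigma_n$ has a finite positive limit, and we may take $b_n=\sigma_n$. If the convergence takes place in $\ell^\infty([0,1]\times\F)$, Theorem \ref{theo2} now shows that $\F$ is a Donsker class.

Second, the last display shows that the increasing sequence $\sigma_n^2=\sum_{j\leq n}(2g_j-1)$ is regularly varying. By the monotone density theorem, $g_n$ is regularly varying with some index $\beta\geq0$. If $\beta=0$, we have (A). If $\beta>0$, Lemma \ref{lem6} shows that $d=1$ and that Lemma \ref{lem5} applies with $a_n=n^2/\sigma_n^2$ and $\alpha=1/(1-\beta)\in(1,2]$.

Third, we prove (B) in the case $\beta>0$. For integers $T$, we have $W_n(s,f)=W_{Tn}(s/T,f)$, and $\sigma_{Tn}/\sigma_n$ converges. So the finite dimensional distributions of $\sigma_n^{-1}W_n(\cdot,f)$ converge on all of $[0,\infty)$. Let $\Psi$ be any limit point of $(\Psi_n)$. By Lemmas \ref{lem3} and \ref{lem5}, the limit of $\sigma_n^{-1}W_n(\cdot,f)$ is the process $\Delta$ associated with $\Psi$. All limit points thus lead to the same law of $\Delta$, and by Proposition \ref{prop1} there are at most two of them.

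Since $a_{n+1}/a_n\to1$, equicontinuity gives $\Psi_{n+1}-\Psi_n\to0$ locally uniformly. A relatively compact sequence with this property cannot have exactly two limit points, so $\Psi_n\to\Psi$. Finally, $\Psi_{kn}(\theta)=k\Psi_n(\theta a_n/a_{kn})$ yields $\Psi(\theta)=k\Psi(k^{-1/\alpha}\theta)$ for all $k\in\N$. Hence the limit law of $S_n/a_n$ is strictly $\alpha$-stable, and it is nondegenerate by \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
We recover $V$ from $\Delta$, and then $S^\star$ from $V$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R)$ or $L^2(\R^2)$, and let $(\mathcal H_r)$ be the filtration of $S^\star$.

\emph{Step 1: Moments.} We have $E\hat L_\epsilon=(1-e^{-\epsilon\Psi})/\Psi$. Together with $|\hat L_\epsilon|\leq\epsilon$, \eqref{twosided} and \eqref{L2}, Fourier inversion gives
\begin{equation*}
EL_\epsilon(x)\leq C\epsilon^{1-\frac1\alpha}\ \text{ for almost all }x,\qquad E\|L_\epsilon\|^2\leq C\epsilon^{2-\frac1\alpha}.
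\end{equation*}
In particular, $\Delta$ has a continuous version. The process $U_r=\|L_r\|^2$ is continuous and increasing. As $\int L_r\,dx=r$, the Markov property yields $E[U_\epsilon-U_r|\mathcal H_r]\leq C\epsilon^{2-1/\alpha}$ for $r\leq\epsilon$. As in Lemma \ref{lem1}(b),
\begin{equation}\label{L4}
E\|L_\epsilon\|^4=2E\int_0^\epsilon(U_\epsilon-U_r)\,dU_r\leq C\epsilon^{4-\frac2\alpha}.
\end{equation}

\emph{Step 2: $V$ is a function of $\Delta$.} Consider the centered quadratic variation
\begin{equation*}
Q_t=\int_0^t\big((\Delta_{r+\epsilon}-\Delta_r)^2-E\Delta_\epsilon^2\big)\,dr .
\end{equation*}
We claim that for all $s,t\geq0$, as $\epsilon\to0$,
\begin{equation}\label{weak}
\frac{E\Delta_1^2}{EQ_1^2}\,Q_sQ_t\to V(s,t)\qquad\text{weakly in }L^1 .
\end{equation}
The left side is a functional of $\Delta$, and this functional depends only on the law of $\Delta$. Closed subspaces of $L^1$ are weakly closed. So \eqref{weak} implies that $V(s,t)=\Phi_{s,t}(\Delta)$ almost surely, for a measurable map $\Phi_{s,t}$ which also depends only on the law of $\Delta$.

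Let $I_1,I_2$ be the single and double Wiener-It\^o integrals with respect to $B$, see \cite{nual}. With $\ell_r=L_{r+\epsilon}-L_r$, we have $(\Delta_{r+\epsilon}-\Delta_r)^2=I_2(\ell_r\otimes\ell_r)+\|\ell_r\|^2$. Put $\kappa(x,y)=E[L_\epsilon(x)L_\epsilon(y)]$ and
\begin{equation*}
k_t(x,y)=\int_0^t\kappa(x-S_r^\star,y-S_r^\star)\,dr=\int L_t(z)\kappa(x-z,y-z)\,dz .
\end{equation*}
Both $\ell_r\otimes\ell_r-\kappa(\cdot-S^\star_r,\cdot-S^\star_r)$ and $\|\ell_r\|^2-E\Delta_\epsilon^2$ are $\mathcal H_{r+\epsilon}$-measurable and centered given $\mathcal H_r$. Their values at times more than $\epsilon$ apart are therefore orthogonal, and \eqref{L4} gives
\begin{equation}\label{error}
E\big(Q_t-I_2(k_t)\big)^2\leq Ct\epsilon\,E\|L_\epsilon\|^4\leq Ct\epsilon^{5-\frac2\alpha}.
\end{equation}

Next, $\langle k_s,k_t\rangle=\langle L_s,w*L_t\rangle$, where
\begin{equation*}
w(z)=E\Big(\int L_\epsilon(x)L_\epsilon'(x+z)\,dx\Big)^2
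\end{equation*}
and $L'$ is an independent copy of $L$. Since $|E\hat L_\epsilon|\geq\epsilon/2$ whenever $\epsilon|\Psi|\leq1$, the total mass of $w$ satisfies
\begin{equation*}
H:=\int w(z)\,dz=\frac1{2\pi}\int\big(E|\hat L_\epsilon(\theta)|^2\big)^2d\theta\geq c\epsilon^{4-\frac1\alpha}.
\end{equation*}
As $\alpha>1$, the error \eqref{error} is $o(H)$.

The inner integral in $w$ has $L^2(dz)$-norm at most $\epsilon\|L_\epsilon\|$. It vanishes for $|z|>\delta$, unless one of the two paths leaves $[-\delta/2,\delta/2]$ by time $\epsilon$, an event whose probability tends to $0$. By the Cauchy-Schwarz inequality and \eqref{L4}, $\int_{|z|>\delta}w=o(H)$. So $w/H$ is an approximate identity. For almost every path of $S^\star$, the kernels $q_t=H^{-1/2}k_t$ therefore satisfy
\begin{equation}\label{qq}
\langle q_s,q_t\rangle\to V(s,t),\qquad\|q_t\|\leq\|L_t\| .
\end{equation}
Regard $q_t$ as an integral operator, and let $\phi\in L^2(\R)$ be bounded. From $\int\kappa(x,y)\,dy=\epsilon EL_\epsilon(x)$ and Young's inequality, we get
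\begin{equation*}
\|q_t\phi\|\leq\|\phi\|_\infty H^{-1/2}\epsilon^2\|L_t\|\to0 .
\end{equation*}
By the Cameron-Martin formula,
\begin{multline*}
E\big[I_2(q_s)I_2(q_t)e^{I_1(\phi)-\|\phi\|^2/2}\,\big|\,S^\star\big]\\
=2\langle q_s,q_t\rangle+4\langle q_s\phi,q_t\phi\rangle+\langle q_s\phi,\phi\rangle\langle q_t\phi,\phi\rangle\to2V(s,t).
\end{multline*}
These exponentials span a dense subspace of the square integrable functionals of $B$. Given $S^\star$, the products $I_2(q_s)I_2(q_t)$ are bounded in $L^2$, by \eqref{qq} and the equivalence of moments in the second chaos. So for fixed $S^\star$, they converge weakly in $L^2$ to $2V(s,t)$.

Their conditional $L^1$-norms are dominated by the integrable variable $2\|L_s\|\|L_t\|$. Hence they converge weakly in $L^1$ also unconditionally. By \eqref{error}, the same is true for $Q_sQ_t/H$. In particular, $EQ_1^2/H\to2EV(1,1)=2E\Delta_1^2$, and \eqref{weak} follows.

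\emph{Step 3: Almost surely, $L_\infty(x)>0$ for all $x$.} Observe $S^\star$ at the arrival times $T_1<T_2<\dots$ of an independent Poisson process of rate one. The resulting random walk has the characteristic function $1/(1+\Psi(\theta))$, which is $1+o(\theta)$ at $0$ and has modulus less than $1$ elsewhere. So the walk is nonlattice and obeys the weak law of large numbers with limit $0$. By the Chung-Fuchs theorem, it visits every open interval infinitely often.

By continuity, there is a fixed open interval $J$ on which $L_{T_1}$ is everywhere positive with positive probability. The conditional Borel-Cantelli lemma shows that $L_\infty$ is almost surely positive on any given interval of length $|J|/2$. Countably many of these intervals cover $\R$.

\emph{Step 4: $V$ determines the path up to its sign.} This step is deterministic. Let $\omega,\omega'$ be c\`adl\`ag paths starting at $0$, with jointly continuous local times $L,L'$ such that $L_\infty$ and $L'_\infty$ are positive everywhere. Suppose that $\langle L_s,L_t\rangle=\langle L_s',L_t'\rangle$ for all $s,t$. Taking the right derivative in $s$ of $\langle L_s,L_t\rangle=\int_0^sL_t(\omega_r)\,dr$, we find
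\begin{equation}\label{match}
L_t(\omega_s)=L_t'(\omega_s')\qquad\text{for all }s,t\geq0 .
\end{equation}
The measure $dL_t(x)$ in the variable $t$ is nonzero and has no atoms. It is carried by the closure of $\{t:\omega_t=x\text{ or }\omega_{t-}=x\}$, which differs from $\{t:\omega_t=x\}$ only by jump times. Hence it is carried by $\{t:\omega_t=x\}$. It follows that $\omega$ is surjective and that $x\mapsto L_\cdot(x)$ is injective, and likewise for $\omega'$.

By \eqref{match}, there is a bijection $\Theta$ of $\R$ with $\omega'=\Theta\circ\omega$ and $L_t'\circ\Theta=L_t$ for all $t$. To see that $\Theta$ is continuous, let $x_n\to x$ and choose $t$ with $L_t(x)>0$. Then $\Theta(x_n)$ eventually lies in the compact support of $L_t'$. Every limit point $y$ satisfies $L'_\cdot(y)=L_\cdot(x)$, so $y=\Theta(x)$. Thus $\Theta$ is continuous and monotone. For Borel functions $\phi\geq0$,
\begin{equation*}
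\int(\phi L_t')(\Theta(x))\,dx=\int\phi(\Theta(x))L_t(x)\,dx=\int_0^t\phi(\omega_r')\,dr=\int(\phi L_t')(y)\,dy .
\end{equation*}
As the sets $\{L_t'>0\}$ increase to $\R$, the map $\Theta$ preserves Lebesgue measure. Since $\Theta(0)=0$, we conclude that $\omega'=\omega$ or $\omega'=-\omega$.

\emph{Step 5: Conclusion.} Let $\Psi$ and $\Psi'$ lead to the same law of $\Delta$. Construct the two L\'evy processes on one probability space, conditionally independent given a common $\Delta$. By Step 2, they have the same $V(s,t)$ for rational $s,t$, and by continuity for all $s,t$. By Steps 3 and 4, their paths agree almost surely up to the sign. For $\Psi'=\Psi$, this is the first assertion. In general, almost every path of a L\'evy process determines its law through the empirical distribution of the unit increments. Therefore $\Psi'\in\{\Psi,\overline\Psi\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
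We construct a log-periodic perturbation of $|\theta|^\alpha$ which leaves the real part of the resolvent integral unchanged. For small $\epsilon>0$ and $|\im v|\leq1$, the contraction mapping theorem provides a solution $w=v+\chi(v)$ of
\begin{equation*}
w+\alpha\log(1+i\epsilon\cos w)=v,
\end{equation*}
where $\chi$ is analytic, $2\pi$-periodic, nonconstant, and $|\chi|\leq C\epsilon$. For $\theta>0$, define
\begin{equation*}
\Psi(\theta)=\theta^\alpha e^{\chi(\alpha\log\theta)},\qquad\Psi(-\theta)=\overline{\Psi(\theta)} .
\end{equation*}
With $v=\alpha\log\theta$, we have $\Psi(\theta)=e^w$ and $\theta=e^{w/\alpha}(1+i\epsilon\cos w)$. Substitute $w$ for $\theta$ and move the contour to the real axis. This is allowed, as the integrand has no poles in $|\im w|\leq1$ and decays exponentially at both ends. We obtain
\begin{equation}\label{exact}
\re\int_0^\infty\frac{d\theta}{\lambda+\Psi(\theta)}=\re\int_\R\frac{d\big(e^{w/\alpha}(1+i\epsilon\cos w)\big)}{\lambda+e^w}=\int_\R\frac{d(e^{w/\alpha})}{\lambda+e^w}=c\lambda^{\frac1\alpha-1}.
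\end{equation}

Next, we show that $\Psi$ is a L\'evy exponent. Expanding $e^\chi$ in a Fourier series gives $\Psi(\theta)=\sum_{k\in\Z}c_k\theta^{z_k}$ for $\theta>0$, where $z_k=\alpha(1+ik)$ and $|c_k-\ind_{\{k=0\}}|\leq C\epsilon e^{-|k|}$. With $\omega_k=e^{i\pi z_k/2}$, set
\begin{equation*}
d_k^+=\frac{\Gamma(1+z_k)}{2\pi i}\big(\overline{c_{-k}}\,\omega_k-c_k\omega_k^{-1}\big),\qquad d_k^-=\frac{\Gamma(1+z_k)}{2\pi i}\big(c_k\omega_k-\overline{c_{-k}}\,\omega_k^{-1}\big),
\end{equation*}
and $\nu(\pm x)=\sum_kd_k^\pm x^{-1-z_k}$ for $x>0$. The function $\nu$ is real, because $d_{-k}^\pm=\overline{d_k^\pm}$. By Stirling's formula, $|\Gamma(1+z_k)\omega_k^{\pm1}|$ grows at most polynomially in $k$. Hence
\begin{equation*}
\nu(x)=\big(\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)+O(\epsilon)\big)|x|^{-1-\alpha},
\end{equation*}
which is positive for small $\epsilon$. For $\theta>0$ and $1<\re z<2$, we have
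\begin{equation*}
\int_0^\infty(1-e^{\pm i\theta x}\pm i\theta x)x^{-1-z}dx=-\Gamma(-z)e^{\mp i\pi z/2}\theta^z .
\end{equation*}
Together with $\Gamma(-z)\Gamma(1+z)=-\pi/\sin\pi z$, this gives $\Psi(\theta)=\int(1-e^{i\theta x}+i\theta x)\nu(x)\,dx$.

For a small $\delta>0$, let $P(X_1=j)=\delta\int_{j-1/2}^{j+1/2}\nu(x)\,dx$ for $|j|\geq2$, and put positive masses on $-1,0,1$ in such a way that $EX_1=0$. The $x$-derivative of $1-e^{i\theta x}+i\theta x$ is bounded by $\theta^2|x|$, so
\begin{equation*}
\psi(\theta)=\delta\Psi(\theta)+O(\theta^2).
\end{equation*}
In particular, $|\psi(\theta)|\geq c|\theta|^\alpha$ on $[-\pi,\pi]$. Rescale $\theta$ by $\lambda^{1/\alpha}$ in \eqref{defu} and compare with the same integral for $\delta\Psi$. Dominated convergence and \eqref{exact} show that $u(\lambda)\sim c\lambda^{\frac1\alpha-1}$. By Karamata's theorem, $g_n\sim cn^{1-\frac1\alpha}$, so (A) fails. If (B) held, its index would be $\alpha$, and \eqref{ratio} would force the periodic function $\chi$ to be constant. So (B) fails as well.
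\end{proof}

\begin{thebibliography}{99}

\bibitem{bert} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{bgt} N.H. Bingham, C.M. Goldie, J.L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{bolt} E. Bolthausen, A central limit theorem for two-dimensional random walks in random sceneries, \emph{Ann. Probab.} 17 (1989), 108--115.

\bibitem{boro} A.N. Borodin, A limit theorem for sums of independent random variables defined on a recurrent random walk, \emph{Dokl. Akad. Nauk SSSR} 246 (1979), 786--787.

\bibitem{burd} K. Burdzy, Some path properties of iterated Brownian motion, in: \emph{Seminar on Stochastic Processes 1992}, Birkh\"auser, 1993, 67--87.

\bibitem{cohe} G. Cohen, J.-P. Conze, Empirical process sampled along a stationary process, arXiv:2301.11576.

\bibitem{deli} G. Deligiannidis, S. Utev, Optimal bounds for self-intersection local times, arXiv:1505.07956.

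\bibitem{domb} C. Dombry, N. Guillotin-Plantard, A functional approach for random walks in random sceneries, arXiv:0903.1071.

\bibitem{dons} M.D. Donsker, Justification and extension of Doob's heuristic approach to the Kolmogorov-Smirnov theorems, \emph{Ann. Math. Statist.} 23 (1952), 277--281.

\bibitem{eric} K.B. Erickson, The strong law of large numbers when the mean is undefined, \emph{Trans. Amer. Math. Soc.} 185 (1973), 371--381.

\bibitem{geto} R.K. Getoor, H. Kesten, Continuity of local times for Markov processes, \emph{Compositio Math.} 24 (1972), 277--303.

\bibitem{gpw} N. Guillotin-Plantard, F. P\`ene, M. Wendler, Empirical processes for recurrent and transient random walks in random scenery, \emph{ESAIM Probab. Stat.} 24 (2020), arXiv:1711.10202.

\bibitem{kall} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{kest2} H. Kesten, A Tauberian theorem for random walk, \emph{Israel J. Math.} 6 (1968), 279--294.

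\bibitem{kest} H. Kesten, F. Spitzer, A limit theorem related to a new class of self similar processes, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 5--25.

\bibitem{lt} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{lev} V.F. Lev, Structure theorem for multiple addition and the Frobenius problem, \emph{J. Number Theory} 58 (1996), 79--88.

\bibitem{macb} A.M. Macbeath, On measure of sum sets II. The sum-theorem for the torus, \emph{Proc. Cambridge Philos. Soc.} 49 (1953), 40--43.

\bibitem{matz} H. Matzinger, Reconstructing a two-color scenery by observing it along a simple random walk path, \emph{Ann. Appl. Probab.} 15 (2005), arXiv:math/0503517.

\bibitem{mull} D.W. M\"uller, On Glivenko-Cantelli convergence, \emph{Z. Wahrsch. Verw. Gebiete} 16 (1970), 195--210.

\bibitem{nual} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

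\bibitem{ruzs} I.Z. Ruzsa, Diameter of sets and measure of sumsets, \emph{Monatsh. Math.} 112 (1991), 323--328.

\bibitem{vw} A.W. van der Vaart, J.A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\bibitem{wend} M. Wendler, The sequential empirical process of a random walk in random scenery, \emph{Stochastic Process. Appl.} 126 (2016), arXiv:1410.0824.

\end{thebibliography}

\end{document}
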